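\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title[An elementary proof of diameter rigidity]{An elementary proof of diameter rigidity for K\"ahler manifolds with positive bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a compact K\"ahler manifold with bisectional curvature at least $1$ and diameter $\pi/\sqrt2$ is biholomorphically isometric to $\mathbb{CP}^n$ with the Fubini--Study metric. Unlike the proofs of Liu--Yuan (under a volume assumption) and of Datar--Seshadri, it does not use the solution of the Frankel conjecture.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

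Cheng's theorem \cite{Ch} says that only the round sphere attains the Bonnet--Myers bound on the diameter. This note concerns the corresponding statement in K\"ahler geometry, where the model is $\mathbb{CP}^n$ and the hypothesis is placed on the bisectional curvature.

\begin{definition}[\cite{LW}, \cite{TY}]
A K\"ahler manifold $(M,g,J)$ satisfies $BK\ge K$ if
$$R(Z_1,\overline Z_1,Z_2,\overline Z_2)\ge K\left(|Z_1|^2|Z_2|^2+|\langle Z_1,\overline Z_2\rangle|^2\right)$$
for all $x\in M$ and all $Z_1,Z_2\in T^{1,0}_xM$.
\end{definition}

Let $g_{FS}$ be the Fubini--Study metric of holomorphic sectional curvature $2$. It satisfies $BK\ge1$ and has diameter $\pi/\sqrt2$, the largest value that this curvature bound allows \cite{Ts}, \cite{LW}.

Suppose that $M^n$ is compact, with $BK\ge1$ and diameter $\pi/\sqrt2$. Tam and Yu \cite{TY} proved rigidity when the diameter is the distance between two complex submanifolds whose dimensions add up to $n-1$. Liu and Yuan \cite[Theorem 1]{LY} showed that $M$ always contains a totally geodesic $\mathbb{CP}^1$ of curvature $2$. They deduced that $vol(M)=vol(\mathbb{CP}^n)/d^n$ for an integer $d\ge1$, and that rigidity holds if $vol(M)>vol(\mathbb{CP}^n)/2^n$. Datar and Seshadri \cite{DS} removed the volume assumption by a monotonicity formula for positive currents on $\mathbb{CP}^n$. More recently, Chu, Lee and Zhu \cite{CLZ} constructed the sphere of Liu and Yuan under a lower bound on the holomorphic sectional curvature alone.

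Both \cite{LY} and \cite{DS} need to know in advance that $M$ is biholomorphic to $\mathbb{CP}^n$. They therefore rest on the deep theorem of Mori \cite{Mor} and Siu--Yau \cite{SY}. Our purpose is to give a direct proof, independent of that theorem, of the following statement. It is the result of \cite{DS}, and it contains every assertion of \cite[Theorem 1]{LY}.

\begin{theorem}\label{main}
A compact connected K\"ahler manifold $(M^n,g,J)$ with $BK\ge1$ and diameter $\pi/\sqrt2$ is biholomorphically isometric to $(\mathbb{CP}^n,g_{FS})$. In particular, $\mathbb{CP}^1$ with $\frac12$ times the unit round metric embeds in $M$ holomorphically, isometrically and totally geodesically, and $vol(M)=vol(\mathbb{CP}^n)/d^n$ with $d=1$.
\end{theorem}

\begin{remark}\label{inputs}
Besides textbook material, the proof quotes one fact, due to Bishop--Goldberg \cite{BG} and Goldberg--Kobayashi \cite{GK}: on a compact connected K\"ahler manifold with positive bisectional curvature, every closed real $(1,1)$-form is cohomologous to a constant multiple of the K\"ahler form. This follows directly from Bochner's formula, whose curvature term on a real $(1,1)$-form with eigenvalues $\lambda_i$ is a positive multiple of $\sum R_{i\bar ij\bar j}(\lambda_i-\lambda_j)^2$.
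\end{remark}

The argument has two steps. Let $p,q$ realize the diameter and put $r=d(p,\cdot)$. We first blow up $\cos r$ at $q$ along a holomorphic disc. The maximum principle in the plane shows that the set of minimal directions from $q$ to $p$ is invariant under multiplication by $e^{i\theta}$. This yields the sphere $S$ of Liu and Yuan, without the Toponogov estimate, the degenerate maximum principle or the limit of integral curves used in \cite{LY}. We then show by the Bianchi identity that the excess of the Ricci curvature over its model value is a subharmonic function on $S$, strictly so wherever it is positive. Hence the excess vanishes on $S$, and by Remark \ref{inputs} it vanishes on all of $M$.

Several ingredients come from earlier work. Lemma \ref{comparison} is the complex Hessian comparison of \cite{LW}, \cite{TY} in the form given by Lott \cite{Lo}, and the idea of applying it at the point $q$ is from \cite{DS}. The Jacobi field argument in Proposition \ref{sphere} appears in \cite{CLZ}. Integrating the Ricci form over $S$ was suggested, but not carried out, in \cite[Remark 3]{LY}. Computing the Laplacian of the curvature at an extremal vector is a classical device; see \cite{GK} and \cite{Mok}. What appears to be new is the blow-up proof of Lemma \ref{circle} and the differential inequality on $S$ that proves Proposition \ref{ricci}.

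\section{\textbf{Proof of Theorem \ref{main}}}

To avoid square roots, replace $g$ by $g/2$. Then $BK\ge2$ and the diameter is $\pi/2$. Fix $p,q$ with $d(p,q)=\pi/2$ and put $r=d(p,\cdot)$, so that $\cos r\ge0$. Complex numbers act on real tangent vectors through $J$. Our sign convention makes $R(X,Y,Y,X)$ the sectional curvature of an orthonormal pair.

The first lemma is known \cite{TY}, \cite{Lo}. We include the standard proof, which is also valid at cut points.

\begin{lemma}\label{comparison}
Let $\iota$ be a holomorphic map from a disc in $\mathbb C$, with coordinate $z=x+iy$, to $M$. If $\psi$ is smooth and $\Delta\psi\ge2|\partial_x\iota|^2$, then $\log\cos(r\circ\iota)+\psi$ is subharmonic (possibly identically $-\infty$).
\end{lemma}

\begin{proof}
Write $Lh(w)=\nabla^2h(w,w)+\nabla^2h(Jw,Jw)$. Since $M$ is K\"ahler, $\Delta(h\circ\iota)=Lh(\partial_x\iota)$. It thus suffices to find, at each point $m$ with $\rho=r(m)<\pi/2$, a smooth function $h$ that touches $\log\cos r$ from below at $m$ and satisfies $Lh(w)\ge-2|w|^2$ on $T_mM$. At $m=p$ the function $\log\cos r$ itself will do, as its Hessian there is $-g$.

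For $m\ne p$, let $\gamma:[0,\rho]\to M$ be a minimal geodesic from $p$ to $m$. Extend $w\in T_mM$ to a parallel field along $\gamma$, write $w=w_1+w_2$ with $w_1\in\mathbb C\gamma'$ and $w_2\perp\mathbb C\gamma'$, and set
$$W=W_1+W_2=\frac{\sin2t}{\sin2\rho}\,w_1+\frac{\sin t}{\sin\rho}\,w_2 .$$
For small $w$, let $\tilde r(\exp_mw)$ be the length of $t\mapsto\exp_{\gamma(t)}W(t)$. Then $\tilde r$ is smooth, touches $r$ from above at $m$, and has gradient $\gamma'$ there. In real terms, $BK\ge2$ reads
$$R(W,\gamma',\gamma',W)+R(JW,\gamma',\gamma',JW)\ge4|W_1|^2+2|W_2|^2 .$$
So the second variation formula gives
\begin{align*}
L\tilde r(w)&\le\int_0^\rho\left(|W_1'|^2-4|W_1|^2+2|W_2'|^2-2|W_2|^2\right)dt\\
&=2\cot2\rho\,|w_1|^2+2\cot\rho\,|w_2|^2 .
\end{align*}
For $h=\log\cos\tilde r$ we get $Lh(w)=-\tan\rho\,L\tilde r(w)-\sec^2\rho\,|w_1|^2\ge-2|w|^2$.
\end{proof}

Let $U\subset T_qM$ be the compact set of unit initial vectors of minimal geodesics from $q$ to $p$, and fix $v\in U$.

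\begin{lemma}\label{circle}
$e^{i\theta}v\in U$ for every real $\theta$.
\end{lemma}

\begin{proof}
In a chart at $q$, take a small holomorphic disc $\iota$ with $\iota(0)=q$ and $\partial_x\iota(0)=v$. For large $C$, the function
$$\phi(z)=e^{C|z|^2}\,\frac{\cos r(\iota(z))}{|z|}$$
is subharmonic on the punctured disc, because its logarithm is subharmonic by Lemma \ref{comparison}. It is bounded, because $\cos r$ is Lipschitz and vanishes at $q$. For fixed $z\ne0$ and $\varepsilon\to0^+$, the first variation formula for the distance function gives
$$r(\iota(\varepsilon z))=\frac\pi2-\varepsilon\max_{u\in U}\langle u,zv\rangle+o(\varepsilon),$$
and therefore
$$\phi(\varepsilon z)\longrightarrow\phi_0(z):=\max_{u\in U}\Big\langle u,\frac z{|z|}v\Big\rangle .$$
The sub-mean value inequality passes to the limit by dominated convergence, so the continuous function $\phi_0$ is subharmonic on $\mathbb C\setminus\{0\}$. Since $\phi_0\le1=\phi_0(1)$, the maximum principle gives $\phi_0\equiv1$. Finally, $\phi_0(e^{i\theta})=1$ means that $e^{i\theta}v\in U$.
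\end{proof}

Let $S$ be the Riemann sphere with the metric $g_S=dt^2+\frac14\sin^22t\,d\theta^2$, $0\le t\le\pi/2$, of curvature $4$. By Lemma \ref{circle}, the formula $\tau(t,\theta)=\exp_q(te^{i\theta}v)$ defines a continuous map $\tau:S\to M$.

\begin{prop}\label{sphere}
The map $\tau$ is a totally geodesic, holomorphic, isometric immersion.
\end{prop}

\begin{proof}
Each geodesic $\gamma=\tau(\cdot,\theta)$ is minimal, so its index form $I$ is nonnegative on fields vanishing at both ends. For $Y=\frac12\sin2t\,J\gamma'$, the bound $R(J\gamma',\gamma',\gamma',J\gamma')\ge4$ gives
$$I(Y,Y)\le\int_0^{\pi/2}(\cos^22t-\sin^22t)\,dt=0 .$$
Hence $Y$ lies in the kernel of $I$, that is, $Y$ is a Jacobi field. It has the same initial value and derivative as the Jacobi field $\partial_\theta\tau$, so
$$\partial_\theta\tau=\tfrac12\sin2t\,J\partial_t\tau .$$
Thus $\tau$ is holomorphic and isometric away from the poles. It is holomorphic at the poles by the removable singularity theorem, and then isometric there by continuity. The second fundamental form of a complex curve is complex bilinear. Here it vanishes on $(\partial_t,\partial_t)$, so it is zero.
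\end{proof}

Now subtract the curvature of the model:
$$P_{i\bar jk\bar l}=R_{i\bar jk\bar l}-2(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}),\qquad E=Ric-2(n+1)g .$$
The tensor $P$ has the symmetries of $R$, and $\nabla P=\nabla R$. Our hypothesis says that $P(Z_1,\overline Z_1,Z_2,\overline Z_2)\ge0$. In a unitary frame $E_{k\bar l}=\sum_aP_{a\bar ak\bar l}$, so $E\ge0$.

\begin{prop}\label{ricci}
$\tau^*E=0$.
\end{prop}

\begin{proof}
Write $\tau^*E=fg_S$, where $f\ge0$ is smooth. We will show that
\begin{equation}\label{key}
\Delta_Sf\ge8f .
\end{equation}
Integration over $S$ then gives $f\equiv0$.

Fix a point of $S$, and let $e_1$ be a unit $(1,0)$-vector tangent to $S$ there. By Proposition \ref{sphere} and the Gauss equation, $P_{1\bar11\bar1}=0$. For a $(1,0)$-vector $Z$ and $s\in\mathbb C$, apply the hypothesis to $Z_1=e_1+sZ$ and $Z_2=e_1-sZ$. The terms of odd degree cancel by the symmetries of $P$, and we obtain
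$$0\le-2\operatorname{Re}\left(s^2P(Z,\bar e_1,Z,\bar e_1)\right)+|s|^4P(Z,\overline Z,Z,\overline Z).$$
Letting $s\to0$ with arbitrary argument gives $P(Z,\bar e_1,Z,\bar e_1)=0$. By polarization,
\begin{equation}\label{null}
P_{i\bar1k\bar1}=0\quad\text{for all }i,k.
\end{equation}
In particular $e_1$ lies in the kernel of the Hermitian form $P_{1\bar1i\bar j}$. So we can complete $e_1$ to a unitary basis in which this form is diagonal.

Below, all derivatives are components of the covariant derivatives of tensors, and $a$ is a fixed index. Transport $e_1$ in parallel along any geodesic of $M$ through our point. Then $P_{1\bar11\bar1}$ is nonnegative and vanishes at that point, so its second derivative there is nonnegative. Hence $(\nabla_a\nabla_{\bar a}+\nabla_{\bar a}\nabla_a)P_{1\bar11\bar1}\ge0$. The two terms are equal: by the Ricci identity, their difference is a linear combination of the components $P_{k\bar11\bar1}$ and their conjugates, which vanish by \eqref{null}. Using the second Bianchi identity twice, we get
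\begin{equation}\label{bianchi}
\begin{split}
0\le\nabla_{\bar a}\nabla_aP_{1\bar11\bar1}&=\nabla_{\bar a}\nabla_1P_{a\bar11\bar1}\\
&=\nabla_1\nabla_{\bar1}P_{a\bar a1\bar1}+[\nabla_{\bar a},\nabla_1]P_{a\bar11\bar1}.
\end{split}
\end{equation}
By the Ricci identity, \eqref{null} and the choice of basis,
\begin{align*}
[\nabla_{\bar a},\nabla_1]P_{a\bar11\bar1}
&=\sum_k\left(R_{1\bar aa\bar k}P_{k\bar11\bar1}+R_{1\bar a1\bar k}P_{a\bar1k\bar1}-2R_{1\bar ak\bar1}P_{1\bar1a\bar k}\right)\\
&=-2R_{1\bar1a\bar a}P_{1\bar1a\bar a}\ \le\ -4P_{1\bar1a\bar a}.
\end{align*}
Summing \eqref{bianchi} over $a$ yields $\nabla_1\nabla_{\bar1}E_{1\bar1}\ge4E_{1\bar1}=4f$. Since $\tau$ is totally geodesic, $\tau^*(\nabla^2E)=\nabla^2f\otimes g_S$, so the left side equals $\frac12\Delta_Sf$. This proves \eqref{key}.
\end{proof}

We can now finish the proof. Let $\omega$ be the K\"ahler form. The nonnegative $(1,1)$-form $\eta=E(J\cdot,\cdot)$ is the Ricci form minus $2(n+1)\omega$, so it is closed. By Remark \ref{inputs}, $[\eta]=c[\omega]$ for a constant $c$. Integrating over $S$ and using Proposition \ref{ricci}, we find $c=0$. Thus $\int_M\eta\wedge\omega^{n-1}=0$, and $\eta\ge0$ forces $E\equiv0$. In every unitary frame at every point of $M$ we then have
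$$0\le P_{1\bar11\bar1}\le\sum_aP_{a\bar a1\bar1}=E_{1\bar1}=0 .$$
So the holomorphic sectional curvature is identically $4$, and that of the original metric is identically $2$.

By the classification of complex space forms \cite[Chapter IX, \S7]{KN}, the universal cover of $M$ with its original metric is biholomorphically isometric to $(\mathbb{CP}^n,g_{FS})$. Every automorphism of $\mathbb{CP}^n$ has a fixed point, so the covering is trivial. The volume formula holds with $d=1$, and any projective line gives the required embedding of $\mathbb{CP}^1$. Theorem \ref{main} is proved. \qed

\begin{remark}
If one does grant \cite{Mor}, \cite{SY}, the argument of \cite{DS} can be reduced to one complex variable, with no monotonicity formula. Keep the normalization of this section, and let $\ell$ be the projective line through $p$ and $q$. By Lemma \ref{comparison}, $(\Delta_\ell\log\cos r+2)\,dA$ is a nonnegative measure on $\ell$, of total mass $2\,area(\ell)$. It has an atom of mass at least $2\pi$ at $q$, since $\cos r\le d(q,\cdot)$. Hence $area(\ell)\ge\pi$, and
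$$0\le\int_\ell\eta=2\pi(n+1)-2(n+1)\,area(\ell)\le0 .$$
So $\ell$ can replace $S$ in the proof that $c=0$.
\end{remark}

\end{document}
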